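# Perfect matchings at the minimum-degree hitting time: a cut criterion and the optimal range for product graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin and Geisler proved that, in the random graph process on a Cartesian product of $t$ connected regular graphs of bounded order, the hitting times for minimum degree one, connectivity and a perfect matching coincide with high probability. We extend this to factors of order $o(t2^t)$ and show that this range is best possible. The result comes from a theorem that uses no product structure: the hitting times coincide in every $d$-regular graph of large degree and even order in which each cut with at least $d/2$ vertices on both sides has at least $7d$ edges. For bipartite graphs, any constant greater than $4$ can replace $7$, and $4$ is optimal. We also obtain $k$ edge-disjoint perfect matchings at minimum degree $k$.

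## 1. Introduction

The *random graph process* on a graph $G$ adds the edges of $G$ in uniformly random order. Let $G^{(k)}$ be the first graph in the process with minimum degree at least $k$. Throughout, $G$ is simple and $d$-regular, with vertex set $V$ of size $n$. A *(near-)perfect matching* is a matching with $\lfloor n/2\rfloor$ edges. We write $\partial S$ for the number of edges of $G$ leaving $S$. Logarithms are natural, and "whp" means with probability tending to one.

### Previous results

For even $n$, the graph $G^{(1)}$ whp has a perfect matching when $G$ is:

- complete (Bollobás and Thomason [2]) or a hypercube (Bollobás [1]);
- a Cartesian product of $t\to\infty$ connected regular graphs of **bounded** order (Diskin and Geisler [6]), in which case $G^{(1)}$ is also whp connected;
- regular and bipartite with $d=\omega(n/\log^{1/3}n)$ (Glebov, Luria and Simkin [9]).

Hitting-time theorems for Hamilton cycles are known for hypercubes [5] and for $(n,d,\lambda)$-graphs with $d/\lambda$ at least a large constant [4].

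For connected vertex-transitive graphs, Cao, Lu and Zhao [3] consider the subgraph retaining each edge with probability $p$. They show that it has a (near-)perfect matching with probability at least $1-n^{-A}$ if $(1-p)^d\le n^{-(5A+250)}$. This is not a hitting-time result.

Diskin and Geisler [7] proved that $G^{(k)}$ is whp $k$-connected if $1\ll d\le n^{1-\Omega(1)}$, all sets of size at most $n/2$ have $\partial S=\Omega(|S|)$, and all sets of size at most $Cd\log n$ have $\partial S\ge(1-\varepsilon)d|S|$. In both [6] and [7] they ask what minimal assumptions on $G$ give the hitting-time result for perfect matchings.

### New results

**Theorem A.** Let $t\to\infty$, and let $G=H_1\square\cdots\square H_t$, where each $H_i$ is connected and regular with between $2$ and $M=M(t)$ vertices.

1. If $M=o(t2^t)$, then whp $G^{(1)}$ is connected and has a (near-)perfect matching.
2. Suppose in addition that $G$ is bipartite or $\log n=O(d)$; the latter always holds for bounded $M$. Then, for each fixed $k$, whp $G^{(k)}$ has $k$ edge-disjoint (near-)perfect matchings.
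3. For every $\gamma>0$ there are such products of even order, with $M\le\gamma t2^t$, for which $G^{(1)}$ is disconnected with probability bounded away from zero.

So the conclusion of the hitting-time theorem of [6] holds for all these products exactly when $M=o(t2^t)$.

Call $G$ **$c$-cohesive** if
$$\partial S\ge cd\qquad\text{whenever } |S|\ge d/2\text{ and }|V\setminus S|\ge d/2 .$$
The required number of edges does not grow with $|S|$, so $G$ need not be an expander.

**Theorem B.** Fix an integer $k\ge1$ and reals $c>4$ and $\rho>0$. There are $d_0,\eta>0$ such that, for every $c$-cohesive $d$-regular graph $G$ with $d\ge d_0$, the following hold with probability at least $1-n^{-\eta}$.

1. $G^{(k)}$ is connected. If $c\ge 2k$, it is $k$-connected.
2. $G^{(k)}$ has $k$ edge-disjoint (near-)perfect matchings in each of these cases:
   - (a) $G$ is bipartite;
   - (b) $k=1$ and $c\ge7$;
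   - (c) $\log n\le\rho d$ and $c\ge7k(1+\rho)$.

Part 1 removes the factor $\log n$ from the hypothesis of [7], as asked there. Part 2 addresses the question about matchings, and its cut condition is close to optimal.

**Theorem C.** Statement 2(a) of Theorem B is false for every $c<4$, and statement 2(b) is false for every $c<5$.

The best constant in 2(b) therefore lies in $[5,7]$; we do not determine it.

**Corollary D.** For $d$ at least an absolute constant and $n\to\infty$, whp $G^{(1)}$ is connected and has a (near-)perfect matching if either of the following holds.

- The second largest adjacency eigenvalue of $G$ satisfies $\lambda_2\le d-28$.
- $G$ is connected and vertex-transitive, and is also edge-transitive or vertex-primitive.

### Method and tools

We encode obstructions as vertex labellings and count them by random contraction, following Karger and Stein [12]. Cut counting was also applied to Tutte obstructions in [3].

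To reach the hitting time, we must avoid paying a power of $n$ for each single-vertex change to a labelling. We do this in three steps.

1. We count locally stable labellings by first contracting random out-edges, an idea of Ghaffari, Nowicki and Thorup [8].
2. We locate the remaining changes inside a random sparsifier of polylogarithmic degree, as in [11].
3. We show that an extremal obstruction has almost no isolated local changes.

The degree counts in Section 4 are variants of those in [6, 9]. We use three standard theorems.

- **Tutte–Berge.** A graph $J$ with no (near-)perfect matching has a vertex set $A$ such that $J-A$ has at least $|A|+2$ odd components.
- **Ore.** A bipartite graph $J$ with equal sides $V_1,V_2$ has a spanning $k$-regular subgraph if $e_J(P,V_2\setminus A)\ge k(|P|-|A|)$ for all $P\subseteq V_1$ and $A\subseteq V_2$. By König's theorem, that subgraph splits into $k$ perfect matchings.
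- **Edge-connectivity of products** [13]. For connected graphs $X,Y$ with at least two vertices each,
$$\lambda(X\square Y)=\min\{\lambda(X)|Y|,\ \lambda(Y)|X|,\ \delta(X)+\delta(Y)\}.$$

## 2. Counting labellings

Sections 2–4 prove Theorem B. A set of at most $d/2$ vertices has $\partial S\ge |S|d/2$. Cohesiveness therefore gives
$$\partial S\ge d/2\ \text{ for }\emptyset\ne S\ne V,\qquad \partial S\ge cd\ \text{ if }|S|,|V\setminus S|\ge2c. \tag{1}$$

Give the edges independent uniform arrival times in $[0,1]$, and let $G_p$ consist of those arriving by time $p$. Define $p_\theta$ by $(1-p_\theta)^d=n^{-\theta}$, so that $p_\theta\le\theta\log n/d$.

The events that two vertices are isolated in $G_p$ are independent unless the vertices are adjacent, in which case their covariance is $p(1-p)^{2d-1}$. For $\theta<1$, Chebyshev's inequality gives
$$\mathbb P(G_{p_\theta}\text{ has no isolated vertex})\le n^{\theta-1}+n^{1/d-1}\log n. \tag{2}$$

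**Constants.** We prove the assertions of Theorem B separately, using
$$(\mu,\beta)=\begin{cases}(1/2,\ 1)&\text{for 1 and 2(a)},\\ (0.29,\ 1)&\text{for 2(b)},\\ (0.29,\ k(1+\rho))&\text{for 2(c)}.\end{cases}$$
In every case $\mu/\beta>2/c$. Choose $0<\varepsilon\le1/100$ with
$$(\mu-6\varepsilon)/\beta\ge2/c+5\varepsilon. \tag{3}$$
Put $Q=\lceil10/\varepsilon\rceil$ and $q=Q+2$. Choose an integer $K\ge\max\{2q/\varepsilon,2c,k,6\beta\}$, and put $B=(3+12k\beta)K^2$. Implied constants depend only on these parameters. Finally take $d_0$, and hence $n$, sufficiently large.

**Labellings.** A *labelling* $\sigma$ assigns to each vertex $+$, $-$, or a positive integer. It is a *$Q$-labelling* if its integer labels are at most $Q$.

Define an involution on labels by $+^*=-$, $-^*=+$, and $i^*=i$ for integers $i$. An edge $uv$ is *defective* if $\sigma(v)\ne\sigma(u)^*$. Let $F(\sigma)$ be the set of defective edges of $G$, and let $N(\sigma)\subseteq F(\sigma)$ consist of those with no end labelled $-$. Put
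$$\alpha(\sigma)=|F(\sigma)|/d,\qquad h(\sigma)=|N(\sigma)|/d .$$
A $Q$-labelling is *stable* if every vertex meets at least $d/(2q)$ non-defective edges.

**Lemma 1.** For $a>0$, at most $qe^{O(a)}n^{4a}$ $Q$-labellings have $\alpha\le a$. At most $qe^{O(a)}n^{2a/c}$ of them are stable.

*Proof.* Let $T_0$ be a spanning subgraph of $G$ such that each nonempty proper union of its components has boundary at least $\lambda d$. Put $x=2a/\lambda$ and $s=\lfloor2x\rfloor+1$. While there are more than $s$ components, add a uniformly random edge of $G$ joining two different components. Call the resulting graph $T$.

A labelling with no defective edge in $T$ is determined by one label in each component. So there are at most $q^s$ such $Q$-labellings.

Fix $\sigma$ with $\alpha(\sigma)\le a$. When there are $j>s$ components, at least $j\lambda d/2$ edges join different components. The next edge is thus defective with probability at most $x/j\le1/2$. No added edge is defective with probability at least
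$$\prod_{j=s+1}^n(1-x/j)\ge\exp(-x\log n-x^2/s)\ge(en)^{-x}.$$
Take $T_0$ empty and $\lambda=1/2$. Summing over $\sigma$ proves the first bound.

For the second, let each vertex independently pick $\lceil2c\rceil$ distinct incident edges at random, and let $T_0$ be their union. Its components have more than $2c$ vertices, so (1) allows $\lambda=c$.

Suppose $\sigma$ is stable and $v$ meets $f_v$ defective edges. Given that the earlier picks at $v$ were non-defective, the next is defective with probability $y\le\min\{2f_v/d,\ 1-1/(4q)\}$. In this range $1-y\ge e^{-4qy}$. Since $\sum_v f_v\le2ad$, the graph $T_0$ avoids $F(\sigma)$ with probability at least $e^{-O(a)}$. Sum over $\sigma$ as before. ∎

**The sparsifier.** Put $D=\min\{d,\log^2n\}$, $r=D/d$ and $\Gamma=G_r$. With probability $1-O(1/n)$, all degrees in $\Gamma$ lie in $[(1-\varepsilon)D,(1+\varepsilon)D]$, and every $Q$-labelling satisfies
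$$\big||X\cap\Gamma|-r|X|\big|\le\varepsilon D(\alpha(\sigma)+1)\qquad\text{for }X\in\{F(\sigma),N(\sigma)\}.$$
This is trivial if $r=1$. Otherwise Chernoff's inequality handles the degrees, and bounds the failure probability for each $\sigma$ by $4\exp(-\varepsilon^2(\alpha(\sigma)+1)\log^2n/3)$. Lemma 1 then allows a union bound.

From now on we condition on such a $\Gamma$. For a $Q$-labelling $\sigma$ and $a\ge\max\{\alpha(\sigma),1/3\}$, we have
$$|F(\sigma)\cap\Gamma|\le2aD,\qquad |N(\sigma)\cap\Gamma|\ge(h(\sigma)-4\varepsilon a)D. \tag{4}$$

An **island** of a labelling $\sigma$ is a set $Y$ with the following properties:

- $1\le|Y|<K$ and $\Gamma[Y]$ is connected;
- some labelling $\sigma'$ differs from $\sigma$ exactly on $Y$ and has no defective $\Gamma$-edge meeting $Y$.

We call $\sigma'$ a *repair* of $Y$. Let $\mathcal L$ be the set of $Q$-labellings $\sigma$ with $\alpha(\sigma)\ge1/3$ and at most $\varepsilon\alpha(\sigma)$ islands.

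We will repeatedly use $\sum_{i\le x}\binom mi\le(em/x)^x$ for $0<x\le m$.

**Lemma 2.** $\displaystyle\sum_{\sigma\in\mathcal L}n^{-(2/c+5\varepsilon)\alpha(\sigma)}=O(n^{-\varepsilon/3})$.

*Proof.* Let $a\ge1/3$, and let $\sigma\in\mathcal L$ have $\alpha(\sigma)\le a$. While some vertex meets fewer than $d/(2q)$ non-defective edges, relabel it $s^*$, where $s$ is a most common label among its neighbours. Each step reduces $|F|$ by at least $d/(2q)$. We reach a stable $\sigma_0$ with $\alpha(\sigma_0)\le a$, which differs from $\sigma$ on a set $Z$ of size at most $2qa$.

Let $U$ be the set of ends of edges in $F(\sigma_0)\cap\Gamma$. By (4), $|U|\le4aD$. A component of $\Gamma[Z]$ that avoids $U$ and has fewer than $K$ vertices is an island of $\sigma$: repair it using $\sigma_0$. Hence at most $\varepsilon a+2qa/K\le2\varepsilon a$ components of $\Gamma[Z]$ avoid $U$.

To specify $\sigma$, first give $\sigma_0$, which determines $U$. Next give a set $U'$ containing one vertex from each component that avoids $U$. There are at most $(n+1)^{2\varepsilon a}$ choices for $U'$.

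Now find $Z$ by breadth-first search. Test the vertices of $U\cup U'$ for membership in $Z$, and then test the $\Gamma$-neighbours of each member found. There are $O(a\log^2n)$ tests and at most $2qa$ positive answers, so there are $(\log n)^{O(a)}$ possible answer sequences. Finally give the labels on $Z$, in at most $q^{2qa}$ ways.

By Lemma 1, at most $n^{(2/c+3\varepsilon)a}$ members of $\mathcal L$ have $\alpha\le a$. Since $(2/c+5\varepsilon)/(1+\varepsilon)\ge2/c+4\varepsilon$, those with $a/(1+\varepsilon)<\alpha\le a$ contribute at most $n^{-\varepsilon a}$ to the sum. Now sum over $a=(1+\varepsilon)^j/3$ for $j\ge0$. ∎

## 3. The graph at the hitting time

Call $\sigma$ *dangerous* if $\sigma\in\mathcal L$ and $h(\sigma)\ge\mu\alpha(\sigma)$. A vertex of a spanning subgraph $J\subseteq\Gamma$ is *light* if its $J$-degree is less than $2K^2$. Call $J$ **good** if:

- **(G1)** distinct light vertices are at distance more than $K$ in $\Gamma$;
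- **(G2)** $|N(\sigma)\cap J|>3K^2\alpha(\sigma)$ for every dangerous $\sigma$.

**Lemma 3.** With probability $1-O(n^{-\varepsilon/3})$, the following hold.

1. If $\beta=1$, then $G^{(k)}$ is good.
2. In cases 2(b) and 2(c), $G^{(k)}$ contains $k$ edge-disjoint good spanning subgraphs in which every light vertex has degree exactly one.

*Proof.* Put $p=p_{1-\varepsilon}\le r$ and $R=G_p$. By (2) and $\delta(\Gamma)\ge k$, we have $R\subseteq G^{(k)}\subseteq\Gamma$ outside an event of unconditional probability $O(n^{-\varepsilon})$. All other estimates are conditional on $\Gamma$, whose edges lie in $R$ independently with probability $p/r$.

*A binomial estimate.* Suppose $p'\le r$ and $(1-p')^d\le n^{-(1-\varepsilon)/\beta'}$, where $\beta'\in\{1,\beta\}$. Bernoulli's inequality gives $(1-p'/r)^D\le(1-p')^d$. So for $a\ge1/3$, $1/5\le b\le1$ and $baD\le m\le2aD$,
$$\mathbb P\big(\mathrm{Bin}(m,p'/r)\le Ba\big)\le(\log n)^{O(a)}(1-p'/r)^{(bD-B)a}\le n^{-(b-2\varepsilon)a/\beta'}. \tag{5}$$

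*Part 1.* Call a vertex *low* if its $R$-degree is less than $3kK^2$. Apply (5) to the $\Gamma$-edges meeting two given vertices, with $a=2$, $b=1-2\varepsilon$ and $\beta'=1$. Both are low with probability at most $n^{-2+8\varepsilon}$. Only $n(\log n)^{O(1)}$ pairs are within $\Gamma$-distance $K$, so we may assume that no such pair is low.

If $\beta=1$ and $\sigma$ is dangerous, then (3)–(5) give
$$\mathbb P\big(|N(\sigma)\cap R|\le B\alpha(\sigma)\big)\le n^{-(2/c+5\varepsilon)\alpha(\sigma)}.$$
Lemma 2 now proves part 1.

*Part 2.* Colour the edges independently and uniformly with $k$ colours, and let $R_i$ be the part of $R$ in colour $i$. We claim that
$$(1-p/k)^d\le n^{-(1-\varepsilon)/\beta}.$$
This is immediate in case 2(b). In case 2(c), put $x=(1-\varepsilon)\log n/d\le\rho$ and use $p=1-e^{-x}\ge x/(1+\rho)$.

As in part 1, we may therefore assume that $|N(\sigma)\cap R_i|>B\alpha(\sigma)$ for all $i$ and all dangerous $\sigma$.

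Call a vertex *poor* if it has degree less than $3K^2$ in some $R_i$. Every low vertex is poor. Any given $j$ vertices are all poor with probability at most $n^{-j/(3\beta)}$. To see this, specify a deficient colour for each of them, in $k^j$ ways. Assign each $\Gamma$-edge meeting them to one of its ends among them, and call it a success if it lies in $R$ with that end's specified colour. There are fewer than $3K^2j$ successes. Now apply (5) with $a=j$ and $b=(1-\varepsilon)/2$.

We may consequently assume two further properties.

- Every vertex has fewer than $K$ poor $\Gamma$-neighbours. This fails with probability at most $n(2D)^Kn^{-2}$.
- For every dangerous $\sigma$, fewer than $4\beta\alpha$ ends of edges in $N(\sigma)\cap\Gamma$ are poor, where $\alpha=\alpha(\sigma)$. With $j=\lceil4\beta\alpha\rceil$, the failure probability for one $\sigma$ is at most $(4e\alpha D/j)^jn^{-j/(3\beta)}\le n^{-\alpha}$, so Lemma 2 applies.

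Start from $R_1,\dots,R_k$ and make the following changes.

- At each low vertex, choose $k$ edges of $G^{(k)}$ and give one to each colour. Discard its other edges.
- At each other poor vertex, choose $2kK^2$ edges of $R$ leading to non-poor vertices, and give $2K^2$ to each colour.

No edge is treated twice, since low vertices are poor and pairwise non-adjacent in $\Gamma$. Let $J_1,\dots,J_k$ be the resulting colour classes.

A non-poor vertex retains at least $3K^2-K$ edges in each colour. Thus the light vertices of $J_i$ are exactly the low vertices, and they have degree one. Each poor vertex removes at most $3kK^2$ edges from $R_i$. So for dangerous $\sigma$,
$$|N(\sigma)\cap J_i|>(B-12k\beta K^2)\alpha(\sigma)=3K^2\alpha(\sigma).\qquad∎$$

## 4. Good graphs have matchings

This section is deterministic. Let $Y$ be an island of $\sigma$ with repair $\sigma'$, and let $\Gamma(Y)$ be its external neighbourhood in $\Gamma$. Each $y\in Y$ has a $\Gamma$-neighbour $u\notin Y$, and $\sigma'(y)=\sigma(u)^*$. We record three facts.

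- **(I1)** $F(\sigma')\cap\Gamma$ is a proper subset of $F(\sigma)\cap\Gamma$. Indeed, the edge $yu$ above is defective for $\sigma$.
- **(I2)** On $Y\cup\Gamma(Y)$, the labelling $\sigma'$ either uses only signs or is a constant integer. This holds because the $\Gamma$-edges meeting $Y$ form a connected graph on that set.
- **(I3)** $Y$ avoids every $\Gamma$-connected set $L$ with $|L|\ge K$ on which $\sigma$ is a constant integer. Otherwise $\Gamma[L]$ has an edge $yu$ with $y\in Y$ and $u\notin Y$, which forces $\sigma'(y)=\sigma(y)$.

**Lemma 4.** Let $J$ be good and $1\le j\le\min\{k,c/2,\delta(J)\}$. Then $J$ is $j$-connected.

*Proof.* Suppose $A$ is an inclusion-minimal separating set, possibly empty, with $|A|<j$. Every component of $J-A$ contains an edge, and hence a non-light vertex. So it has at least $K$ vertices.

Label $A$ by $-$, one component by $1$, and the others by $2$. By (I3), any island lies in $A$. By minimality, every vertex of $A$ has neighbours labelled $1$ and $2$. Hence (I2) shows that there are no islands.

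By (1), $h\ge c-|A|\ge c/2\ge|A|$. Also $\alpha\le h+|A|\le2h$. The labelling is therefore dangerous. But $N(\sigma)\cap J$ is empty, contradicting (G2). ∎

For a good graph $J$ we use edge weights $w$ in one of two settings.

- **(W1)** $\delta(J)\ge k$, and every edge has weight $1/k$.
- **(W2)** Every light vertex has degree one. Edges at light vertices have weight $1$, and all others have weight $K^{-2}$.

Given $\sigma$, let $x_v$ be $1$, $-1$ or $0$ according as $\sigma(v)$ is $+$, $-$ or an integer. Define
$$W(\sigma)=\sum_{uv\in J}w(uv)\max\{x_u+x_v,0\},\qquad \varphi(\sigma)=\sum_vx_v-W(\sigma).$$

**Lemma 5.** In either setting, repairing an island does not decrease $\varphi$.

*Proof.* Let $Y$ be the island, and let $E_Y$ be the set of $J$-edges meeting it. We construct $f$ on $E_Y$, with $0\le f\le w$, whose sum at each vertex of $Y$ is $1$.

By (G1), $Y$ has at most one light vertex. If there is one, set $f=w$ on $k$ of its edges in (W1), or on its only edge in (W2). Every other vertex of $Y$ now has sum at most $1$, and has at least $K^2$ edges of $J$ leaving $Y$. Spread its deficit evenly over those edges. Set $f=0$ on the remaining edges.

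Let $x'$ correspond to the repair $\sigma'$. Then $x'=x$ outside $Y$, and $x'_u+x'_v=0$ on $E_Y$. Hence
$$\sum_v(x_v-x'_v)=\sum_{uv\in E_Y}f(uv)(x_u+x_v)\le\sum_{uv\in E_Y}w(uv)\max\{x_u+x_v,0\}=W(\sigma)-W(\sigma').\qquad∎$$

Below, $P$, $A$ and $L$ denote the sets of vertices labelled $+$, labelled $-$, and labelled by integers. Edge counts $e(\cdot)$ without a subscript refer to $G$.

**Lemma 6.** If $G$ is bipartite, $J$ is good and $\delta(J)\ge k$, then $J$ has $k$ edge-disjoint perfect matchings.

*Proof.* Let $V_1,V_2$ be the sides, and use (W1). If the conclusion fails, Ore's theorem gives a labelling with labels in $\{+,-,1\}$ such that $P\subseteq V_1$, $A\subseteq V_2$ and $\varphi>0$. Choose one minimising $|F(\sigma)\cap\Gamma|$.

A repair preserves these conditions, by the formula $\sigma'(y)=\sigma(u)^*$ and Lemma 5. So by (I1), $\sigma$ has no islands. By regularity,
$$1\le|P|-|A|=\frac{e(P,L)-e(A,L)}d=2h-\alpha\le\alpha .$$
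Thus $\sigma$ is dangerous. But $\varphi>0$ means that $|N(\sigma)\cap J|<k(|P|-|A|)\le k\alpha$, contradicting (G2). ∎

**Lemma 7.** Suppose $c\ge7$ and $\mu=0.29$. A good graph $J$ whose light vertices all have degree one has a (near-)perfect matching.

*Proof.* Suppose not, and use (W2). Consider a labelling whose nonempty integer classes are $L_1,\dots,L_m$, where $m\ge0$ is unrestricted. Call it a *barrier* if:

- each $L_i$ is $\Gamma$-connected and has at least $K$ vertices;
- no $J$-edge joins two different classes $L_i$;
- $\varphi+m\ge2$.

*Step 1: a barrier exists.* Take a largest set $A$ such that $J-A$ has at least $|A|+2$ odd components. If a leaf and its neighbour both lay outside $A$, adding the neighbour to $A$ would increase the number of odd components by at least one. Hence all edges of $J-A$ have weight $K^{-2}$.

Label $A$ by $-$. Label the components with fewer than $K$ vertices by $+$, and give each other component its own integer. A component with $j<K$ vertices contributes at least $j-j(j-1)/K^2\ge1$ to $\varphi$. This labelling is a barrier.

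Now choose a barrier $\sigma$ minimising $|F(\sigma)\cap\Gamma|$. From here on $P,A,L,m,\alpha,h,W$ refer to $\sigma$.

*Step 2: a degree count.* Let $u$ be the number of $G$-edges joining different integer classes. Then
$$hd=e(P)+e(P,L)+u,\qquad(\alpha-h)d=e(A)+e(A,L).$$
Regularity and (1) give, respectively,
$$d(|P|-|A|)=2e(P)+e(P,L)-2e(A)-e(A,L),$$
$$7d(m-1)\le\sum_i\partial L_i=e(P,L)+e(A,L)+2u.$$
The last inequality is trivial when $m\le1$. Combining these with the barrier condition,
$$1+W\le|P|-|A|+m-1\le2h-\tfrac67(\alpha-h).$$
Therefore $h\ge0.3\alpha+0.35(1+W)$. Since $h\le\alpha$, we obtain $\alpha\ge1/2$ and $W\le2\alpha$. Every edge of $N(\sigma)\cap J$ has an end in $P$ and contributes at least $K^{-2}$ to $W$. In summary,
$$\alpha\ge1/2,\qquad h\ge0.3\alpha,\qquad|N(\sigma)\cap J|\le2K^2\alpha. \tag{6}$$

*Step 3: reduction to $Q$ integer labels.* Relabel the classes $L_i$ independently and uniformly from $\{1,\dots,Q\}$, obtaining $\tilde\sigma$. Then $F(\tilde\sigma)\subseteq F(\sigma)$ and $N(\tilde\sigma)\subseteq N(\sigma)$. The same edges are lost from both sets, and their expected number is at most $\alpha d/Q$.

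Let $Y$ be an island of $\tilde\sigma$. By (I3), it avoids $L$. If its repair used only signs on $Y\cup\Gamma(Y)$, the same change would repair an island of $\sigma$. By Lemma 5 the result would be a barrier, and by (I1) this contradicts minimality.

So by (I2), $\Gamma(Y)\subseteq L$ and $\tilde\sigma$ is constant on $\Gamma(Y)$. If $\Gamma(Y)$ lay in a single $L_i$, adding $Y$ to $L_i$ would repair an island of $\sigma$ and again give a barrier. This is also impossible.

Thus $Y$ is a component of $\Gamma-L$ with fewer than $K$ vertices, and $\Gamma(Y)$ meets at least two classes $L_i$, all of which receive the same new label. For a given such component, this has probability at most $1/Q$.

Each such component sends at least $D/2$ edges of $\Gamma$ to $L$, and these are defective for every outcome $\tilde\sigma$. By (4), there are at most $4\alpha$ such components. Some outcome therefore satisfies
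$$\#\{\text{islands of }\tilde\sigma\}+\big(\alpha-\alpha(\tilde\sigma)\big)\le5\alpha/Q\le\varepsilon\alpha/2.$$

For this outcome, $\alpha(\tilde\sigma)\ge(1-\varepsilon/2)\alpha\ge1/3$, and there are at most $\varepsilon\alpha(\tilde\sigma)$ islands. By (6), also $h(\tilde\sigma)\ge(0.3-\varepsilon/2)\alpha\ge0.29\,\alpha(\tilde\sigma)$. So $\tilde\sigma$ is dangerous. Yet
$$|N(\tilde\sigma)\cap J|\le2K^2\alpha\le3K^2\alpha(\tilde\sigma),$$
contradicting (G2). ∎

**Proof of Theorem B.** For 1 and 2(a), apply Lemmas 4 and 6 to the good graph $G^{(k)}$ from Lemma 3. For 2(b) and 2(c), apply Lemma 7 to each of $J_1,\dots,J_k$. Each assertion fails with probability $O(n^{-\varepsilon/3})$ for its own value of $\varepsilon$, so a suitable $\eta$ exists. ∎

## 5. Products: proof of Theorem A

Auxiliary notation is local to each of the remaining sections. Let $H_i$ have order $n_i$ and degree $d_i$, with $n_1\ge\dots\ge n_t$. Put $\nu=n/n_1\ge2^{t-1}$. Then
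$$d-d_1\le tn_2\le t2^{2-t}\nu=o(\nu). \tag{7}$$
By induction from the formula of [13], every product $Y$ of connected regular graphs satisfies
$$\lambda(Y)\ge\min\{\deg Y,\ |Y|/(\text{largest order of a factor})\}. \tag{8}$$

We prove parts 1 and 2 together, taking $k=1$ for part 1. Fix $\rho\ge1$, with $\log n\le\rho d$ if that hypothesis is in use. Put $c=7k(1+\rho)$. Given a set $S$, call another vertex set *mixed* if it meets both $S$ and its complement.

### Case 1: $\nu\ge cd$

Since $d\ge t\to\infty$, it suffices by Theorem B to show that $G$ is $c$-cohesive. Suppose that $S$ and its complement have at least $d/2$ vertices each, and that $\partial S<cd$.

Let $e_i$ count the cut edges in direction $i$, and put $s=\lceil\log_2(2c)\rceil$. By averaging, some set $I$ of $s$ coordinates satisfies
$$\sum_{i\in I}(e_i+d_i)\le s(c+1)d/t\le d/2.$$
Write $G=X\square Y$, where $X$ is the product over $I$. At most $\sum_{i\in I}e_i$ of the fibres $X\times\{y\}$ are mixed.

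If one fibre lies in $S$ and another avoids $S$, then every copy of $Y$ is mixed. By (8),
$$\partial S\ge|X|\min\{d/2,|Y|/n_1\}\ge\min\{cd,\nu\}=cd .$$

Otherwise one side of the cut lies within the mixed fibres. A vertex has at most one neighbour in each fibre other than its own. So each vertex on that side has at most $\sum_{i\in I}(d_i+e_i)\le d/2$ neighbours on the same side, and $\partial S\ge d^2/4\ge cd$. Both alternatives give a contradiction.

### Case 2: $\nu<cd$

Here $G$ need not be cohesive. We find a regular spanning subgraph of almost the same degree whose components are cohesive.

By (7), $d_1=(1-o(1))d$, so $d\le2M$ and
$$2^{t-1}\le\nu<cd\le2cM=o(t2^t).$$
It follows that $M/\nu=o(t)$ and $d=n^{1/2+o(1)}$. Also, if $j$ of $H_2,\dots,H_t$ differ from $K_2$, then $\nu\ge(3/2)^j2^{t-1}$. So all but $O(\log t)$ factors are $K_2$.

*Splitting $H_1$.* Put $\ell=cd/\nu$. Starting with $H_1$, as long as some component has a cut of fewer than $\ell$ edges, delete that cut.

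During the first $\lceil3M/d\rceil$ steps, at most $5cM/\nu=o(t)$ edges are deleted. Every component then has more than $d/3$ vertices, so there are fewer than $3M/d$ components. As each step creates a new component, the procedure stops within these steps.

We obtain components $X_1,\dots,X_m$ of edge-connectivity at least $\ell$, where $m<3M/d=o(t)$. Let $b=o(t)$ be the number of deleted edges, and let $b_v$ be the number at $v$.

*Restoring regularity.* Put $Y=H_2\square\cdots\square H_t$. For $v\in V(H_1)$, choose $b-b_v$ disjoint triples of $K_2$-factors of $Y$. Replace each resulting three-dimensional cube by one of its Hamilton cycles. This gives a spanning subgraph $Y_v\subseteq Y$ of degree $d-d_1-b+b_v$. It is a product of at least $t/2$ connected regular graphs, so $\lambda(Y_v)\ge t/2$ by (8).

Let $G^*\subseteq G$ consist of all copies of the undeleted edges of $H_1$, together with $Y_v$ on each fibre $\{v\}\times V(Y)$. It is $(d-b)$-regular. Its components $G^*_j$ have vertex sets $V(X_j)\times V(Y)$, which have even size.

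*Each $G^*_j$ is $c$-cohesive.* Suppose a cut has at least $(d-b)/2$ vertices on each side and fewer than $cd$ edges. At most $2cd/t$ fibres are mixed.

If each side contains a whole fibre, then all $\nu$ copies of $X_j$ are mixed, giving at least $\nu\ell=cd$ cut edges. Otherwise one side lies within the mixed fibres. Each of its vertices then has at least $d_1-b-2cd/t\ge d/2$ neighbours across the cut, giving at least $d(d-b)/4\ge cd$ cut edges. Both are contradictions.

By Theorem B, with probability at least $1-m\nu^{-\eta}=1-o(1)$, the process on every $G^*_j$ is connected and has $k$ edge-disjoint perfect matchings once its minimum degree reaches $k$.

*Comparing hitting times.* Let $\tau$ be the arrival time at which the process on $G$ reaches minimum degree $k$. For fixed $\theta>0$,
$$\mathbb P(\mathrm{Bin}(d-b,p_\theta)<k)\le k(1+\theta\log n)^k(1-p_\theta)^{d-b-k}=n^{-\theta+o(1)}.$$
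Together with (2), this gives $p_{0.9}<\tau\le p_2$ whp.

Consider vertices with fewer than $k$ edges of $G^*$ at time $p_{0.9}$ and with some edge outside $G^*$ at time $p_2$. Their expected number is at most
$$n^{0.1+o(1)}\,b\,p_2\le n^{-0.4+o(1)}.$$
So whp the process on $G^*$ also has minimum degree at least $k$ at time $\tau$. This gives the required matchings.

*Connectivity.* Choose $m-1$ deleted edges that connect $X_1,\dots,X_m$. Each has $\nu$ copies in $G$. Put $\omega=t\nu/M\to\infty$, so that $t\nu/d\ge\omega m/3$. Since $\log n\ge t\log2$, the probability that some chosen edge has no copy present at time $p_{0.9}$ is at most
$$mn^{-0.9\nu/d}\le me^{-\omega m/5}=o(1).$$
This proves parts 1 and 2.

### Sharpness

Let $s$ be the largest odd integer with $2(s+2)\le\gamma t2^t$. From $K_{s+2}$ delete the edges of a three-vertex path and of a perfect matching on the remaining vertices. One vertex now has degree $s-1$, and all others have degree $s$. Join the exceptional vertices of two copies by a bridge, obtaining a connected $s$-regular graph $H_1$. Let $H_2=\dots=H_t=K_2$.

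For large $t$, we have $\log n\le2t$ and $d\ge\gamma t2^t/3$. At time $p_2$ there is whp no isolated vertex. But all $2^{t-1}$ copies of the bridge are absent with probability $n^{-2^t/d}\ge e^{-6/\gamma}$. This proves part 3. ∎

## 6. Lower bounds: proof of Theorem C

The constructions use chains of dense blocks, in the spirit of [10]. Fix $j\ge3$ and let $d$ be any sufficiently large multiple of $2j$. We keep $d$ fixed and let $n\to\infty$. Put $a=d-d/j$; the value of $b$ is specified below.

Every block is a complete or complete bipartite graph with $O_j(d)$ edges removed, spread as evenly as possible over its vertices (on each side, if bipartite). A vertex of degree $d-i$ in its block has $i=O_j(1)$ free half-edges, called *stubs*.

An *ordinary block* is $K_{d,d}$, with sides $X,Y$, minus $a+b$ edges. A *link* from one block to the next consists of $a$ *forward* edges from the first $X$ to the second $Y$, and $b$ edges from the first $Y$ to the second $X$. A *chain* is a sequence of ordinary blocks joined by links. All chains have the same length, which tends to infinity. As each vertex has $O_j(1)$ stubs, any multiple edge in a link can be removed by a switch.

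**Bipartite construction.** Put $b=a-d/j$. The first hub is complete bipartite with $|X|=d+1$ and $|Y|=d$, minus $ja$ edges. It has $ja$ stubs on $X$ and $jb$ on $Y$. Join it by $j$ chains to a second hub in which the roles of $X$ and $Y$ are reversed.

**General construction.** Put $b=a+d/2-d/j$. The hub is complete bipartite with $|X|=d$ and $|Y|=d+j-2$, minus $2jb$ edges. It has $2ja$ stubs on $X$ and $2jb$ on $Y$. Start $2j$ chains at the hub. End them in pairs at $j$ blocks, each equal to $K_{d+1}$ minus $a+b$ edges, with $a+b$ edges from each chain to its end block.

Both graphs are $d$-regular and have even order.

*Cohesiveness.* In any block, a set of $z$ vertices forming at most half the block sends at least $zd/3$ edges to the rest of the block. Consider a cut with fewer than $5d$ edges and at least $d/2$ vertices on each side. Move every vertex to the majority side of its block.

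At most $15$ vertices move, so both sides stay nonempty. The cut does not grow, because each vertex has only $O_j(1)$ edges outside its block. The graph of blocks has no bridge, so the new cut contains at least two whole links. Hence the original cut has at least $2(a+b)$ edges. The two graphs are therefore $(4-6/j)$-cohesive and $(5-6/j)$-cohesive, respectively.

*Failure of the matching.* At time $p_{1+1/j}$ there is whp no isolated vertex. Each link between ordinary blocks has all its forward edges absent with probability $n^{-1+1/j^2}$, independently of the others. Each chain has $\Theta(n)$ links, so whp each contains such a link.

Choose one in each chain. Let $X_0,Y_0$ be the unions of the $X$-sides and $Y$-sides of the first hub and of all blocks preceding the chosen links. Every present edge at $X_0$ ends in $Y_0$.

In the bipartite construction $|X_0|=|Y_0|+1$, violating Hall's condition. In the general construction, deleting $Y_0$ leaves $|Y_0|-j+2$ isolated vertices and $j$ further mutually non-adjacent sets of odd size, violating Tutte's condition. So in both cases whp $G^{(1)}$ has no perfect matching. Taking $j$ large proves the theorem. ∎

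## 7. Proof of Corollary D

It suffices to show that $G$ is $7$-cohesive. If $\lambda_2\le d-28$ and both sides of a cut have at least $d/2$ vertices, the standard spectral bound gives
$$\partial S\ge(d-\lambda_2)\frac{|S|(n-|S|)}n\ge28\cdot\frac d4=7d.$$

For vertex-transitive graphs we use the classical atom argument of Mader and Watkins; see also [3]. Suppose $G$ is not $7$-cohesive. Among sets with $d/2\le|S|\le n/2$, choose $S$ minimising first $\partial S$ and then $|S|$. Thus $\partial S<7d$.

Since $\partial T\ge|T|(d-|T|)$, any set $T$ with $\partial T<14d$ has at most $28$ or at least $d-28$ vertices. Suppose an automorphic image $S'\ne S$ meets $S$. Both $S\cap S'$ and $S\setminus S'$ have boundary less than $14d$, so one of them has at least $d/2$ vertices. We have
$$\partial(S\cap S')+\partial(S\cup S')\le2\partial S,\qquad \partial(S\setminus S')+\partial(S'\setminus S)\le2\partial S.$$
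Also $|V\setminus(S\cup S')|\ge|S\cap S'|$ and $|S'\setminus S|=|S\setminus S'|$. The corresponding inequality therefore gives a smaller minimiser, a contradiction.

So $S$ is a nontrivial block of imprimitivity. There are edges inside it because $\partial S<7d$, and edges leaving it because $G$ is connected. Hence $G$ is neither vertex-primitive nor edge-transitive. ∎
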